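\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{thmE}{Theorem E}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Tori among compact spaces]{Topological characterization of tori among compact spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every infinite cardinal $\tau$, a compact space which is locally homeomorphic and homotopy equivalent to the torus $\T^\tau$ is homeomorphic to it. We also determine which compact manifolds modeled on $\T^\tau$ are products of $\T^\tau$ with a closed manifold, and we classify these products.
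\end{abstract}

\maketitle

\section{Introduction}

How can a torus, that is, a power $\T^\tau$ of the circle $\T=\R/\Z$, be recognized by its topology? For compact Abelian groups there is a complete answer.

\begin{thmA}[Chigogidze \cite{chi}]
A compact Abelian group is isomorphic to a torus if and only if it is an absolute extensor for compacta of dimension at most $1$.
\end{thmA}

With arcwise connectedness in place of the extension property, this becomes the dual form of Whitehead's problem, which is independent of ZFC \cite{shelah}. Clausen and Scholze found another criterion valid in ZFC, the vanishing of a condensed Ext group (see \cite{bls}). All these results start from a group and rest on its algebra. They say nothing about a space on which no group structure is given. Two classical theorems suggest what an answer for spaces should be.

\begin{thmB}[\cite{hw}, \cite{ks} for $n\ge5$; see \cite{lueck} for $n\le 4$]
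A closed $n$-manifold homotopy equivalent to $\T^n$ is homeomorphic to $\T^n$.
\end{thmB}

\begin{thmC}[Chapman \cite{chapq} for $\tau=\omega$; \v S\v cepin \cite{shchm} for $\tau>\omega$]
A compact space locally homeomorphic to the cube $[0,1]^\tau$ is the product of this cube and a compact polyhedron. If it is contractible, it is homeomorphic to the cube.
\end{thmC}

We prove the corresponding statement for all infinite-dimensional tori. A space is a \emph{$\T^\tau$-manifold} if each of its points has an open neighborhood homeomorphic to an open subset of $\T^\tau$.

\begin{thmD}
Let $\tau$ be an infinite cardinal. For a compact Hausdorff space $X$ the following are equivalent:
\begin{itemize}
\item[(a)] $X$ is homeomorphic to $\T^\tau$.
\item[(b)] $X$ is a $\T^\tau$-manifold and a retract of a torus.
\item[(c)] $X$ is a $\T^\tau$-manifold homotopy equivalent to $\T^\tau$.
\end{itemize}
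Under these conditions every homotopy equivalence $X\to\T^\tau$ is homotopic to a homeomorphism, and this homeomorphism is unique up to isotopy.
\end{thmD}

So the Borel rigidity conjecture holds for infinite-dimensional tori. The uniqueness assertion is false for $\T^n$ with $5\le n<\omega$ \cite{hatcher}. Theorem D comes from a structure theory for $\T^\tau$-manifolds, parallel to Chapman's triangulation and classification theorems.

\begin{thmE}
Let $\tau$ be an infinite cardinal.
\begin{itemize}
\item[(1)] A compact connected $\T^\tau$-manifold is homeomorphic to $M\times\T^\tau$ for some closed manifold $M$ if and only if it is homotopy equivalent to $K\times\T^\tau$ for some compact polyhedron $K$.
\item[(2)] For closed connected manifolds $M$ and $N$, the products $M\times\T^\tau$ and $N\times\T^\tau$ are homeomorphic if and only if $M\times\T^k$ and $N\times\T^l$ are homeomorphic for some finite $k$ and $l$.
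\end{itemize}
\end{thmE}

To our knowledge both theorems are new already for $\tau=\omega$. The methods behind Theorem C are not available here. The space $\T^\omega$ is not locally simply connected, and its identity map cannot be deformed off a single point. Unlike the cube, it does not erase the manifold structure of a factor (Corollary \ref{C:pont}).

Our main tool is finite-dimensional. Proposition \ref{P:approx} says that a homotopy equivalence $M\to B\times\T^r$ which is $\delta$-controlled over $B$ can be approximated by a homeomorphism after multiplication by a torus, where \emph{$\delta$ does not depend on $r$ or on the dimension of $M$}. For a fixed dimension, approximation theorems of this kind are due to Chapman and Ferry \cite{cf} and Chapman \cite{chapman}, and need no extra factor. Their constants depend on the dimension, which prevents a passage to the limit. We follow Chapman's scheme of engulfing and wrapping up, but arrange the engulfing so that its error is independent of the dimension.

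Theorem D retains a local hypothesis, as do Theorems B and C. We do not obtain a characterization by extension and general position properties alone, such as Toru\'nczyk's \cite{tor} for the Hilbert cube.

\section{Preliminaries}

Spaces are Hausdorff and maps are continuous. A \emph{manifold} is a finite-dimensional second countable topological manifold without boundary, with a fixed metric. On $\R^n$ and $\T^n$ we use the maximum metric, and $J(a)$ is the cube $(-a,a)^n$. An \emph{isotopy} is a continuous family $h_\lambda$, $0\le\lambda\le1$, of homeomorphisms with $h_0=\id$. If a space comes with a map to $B$, its part \emph{over} $A\subseteq B$ is the preimage of $A$. A homeomorphism of $Y\times Z$ \emph{preserves $Y$} if it commutes with the projection to $Y$.

We write $H^1(Z)$ for the group of homotopy classes of maps $Z\to\T$. If $D$ is contractible, $H^1(D\times\T^S)$ is the character group $\Z^{(S)}$, which is free on the coordinates. A map into $\T^S$ is null-homotopic exactly when it lifts to $\R^S$.

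A map from a subset of $P\times\T^S$ to $P'\times\T^S$ is \emph{adapted} if its second component has the form $(y,x)\mapsto x+\phi(y,x)$ for a map $\phi$ into $\R^S$, called a \emph{lift}. Adaptedness passes to restrictions, compositions, inverses of embeddings and homotopic maps. A map is \emph{finite} if it is the product of a map and the identity of $\T^{S'}$, with $S\setminus S'$ finite.

Let $B$ be a manifold and $O\subseteq B$ open. A map $f=(p,v)\colon M\to B\times\T^r$ is a \emph{$\delta$-equivalence over $O$} if the following hold. First, $p^{-1}(K)$ is compact for every compact $K\subseteq O$. Second, there is a map $g\colon O\times\T^r\to M$ such that $fg$ and $gf|p^{-1}(O)$ are homotopic to the inclusions, by homotopies whose tracks have diameter less than $\delta$ when projected to $B$. No control is required in $\T^r$.

We use six published results. For the last three see \cite{rushing} and \cite{stallings}; in them $M$ is a PL manifold of dimension $d$.

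\begin{itemize}
\item[(P1)] For $n\ge5$, a homotopy equivalence from a closed manifold to $\T^n$ is homotopic to a homeomorphism \cite{hw}, \cite{ks}.
\item[(P2)] The homeomorphism group of a closed manifold is locally contractible \cite{cer}, \cite{ek}.
\item[(P3)] If $N$ is a manifold, $\dim N\ge5$, and $N\times\R$ has a PL structure, then so does $N$ \cite[Essay I]{ks}.
\item[(P4)] Let $\Gamma=\Gamma_0\cup\Gamma_1$ be a union of compact polyhedra with $\dim\Gamma_1\le i$ and $\dim\Gamma\le j\le d$. A map $\Gamma\to M$ which is a PL embedding on $\Gamma_0$ can be approximated, relative to $\Gamma_0$, by a PL map whose singular set (the closure of the set of multiple points) has dimension at most $i+j-d$.
\item[(P5)] Let $Y\subseteq M$ be a compact polyhedron, $U\supseteq Y$ open, and $\Delta$ a PL ball meeting $Y$ in a codimension one ball of $\partial\Delta$. Some isotopy, fixed on $Y$ and supported in any given neighborhood of $\Delta$, carries $U$ onto a set containing $Y\cup\Delta$.
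\item[(P6)] Let $L$ be a finite subcomplex of a triangulation of $M$, let $K$ be a skeleton of $L$ and $K^*$ its dual skeleton in $L$. If $U\supseteq K$ and $V\supseteq K^*$ are open, there is an isotopy $\sigma_\lambda$ of $M$ with $\sigma_1(U)\cup V\supseteq L$. It preserves every simplex and fixes the simplices disjoint from $L$.
\end{itemize}

We also need to know that an embedding close to a projection has a large image.

\begin{lem}\label{L:cover}
Let $Y$ be compact and connected, $p\colon Z\to\T^n$ a map, and $b\in\T^n$. Suppose that the preimage of the closed $3\eta$-ball about $b$ is compact and that $p(Z)$ has a point $\eta$-close to $b$. If $\sigma\colon Z\to\T^n\times Y$ is an open embedding whose first component is $\eta$-close to $p$, then $\sigma(Z)\supseteq\{b\}\times Y$.
\end{lem}

\begin{proof}
The image meets the connected set $(\text{open $2\eta$-ball})\times Y$ in a nonempty open subset. This subset is relatively closed, because its preimage lies in a compact set.
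\end{proof}

The plan is as follows. A space as in Theorem E(1) is covered by charts $N\times\T^S$ whose transition maps are adapted. If these maps were finite, the charts would fit together into a product $M\times\T^S$. To make them finite we must approximate an adapted embedding by finite ones (Section \ref{S:approx}), and interpolate between successive approximations (Section \ref{S:cut}). Better approximations involve more coordinates, so both steps need estimates that are uniform in the number of coordinates.

\section{Cutting off small embeddings}\label{S:cut}

An additional circle allows one to straighten one coordinate of a homeomorphism. The next lemma is an explicit form of this idea, which goes back to Mather's trick and Siebenmann's twist-gluing \cite{sieb}.

\begin{lem}\label{L:circle}
Let $Y$ be compact, let $\theta$ be a homeomorphism of $Z=\T\times Y$, and let $b$ denote the first coordinate. Suppose that $b\theta=b+\phi$ with $\phi\colon Z\to\R$. Then there is an isotopy $g_\lambda$ of $Z\times\T$ with $b\circ(\theta\times\id)\circ g_1=b$. Every function on $Y$ preserved by $\theta$ is preserved by all $g_\lambda$.
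\end{lem}

\begin{proof}
Let $\xi_s$ be the rotation of the first factor by $s$. Put $\xi'_s=\theta^{-1}\xi_s\theta$ and $b'=b\theta$, so that $b\xi_s=b+s$ and $b'\xi_s'=b'+s$. Fix a constant $\kappa>|\phi|$, and points $t_0,\dots,t_4$ in cyclic order on the new circle.

A row of five integers, some of them primed, defines a map $G=b+\gamma\colon Z\times\T\to\T$. Here $\gamma(z,t_i)=k\kappa$ if the entry with index $i$ is $k$, and $\gamma(z,t_i)=k\kappa+\phi(z)$ if it is $k'$. On each of the five arcs $\gamma(z,\cdot)$ is affine. Consider
\[
\begin{array}{ll}
G_0=(0,0,0,0,0), & G_4=(0,1',-4',-3,4),\\
G_1=(0,1,2,3,4), & G_5=(0,1',-4',-3,-2),\\
G_2=(0,1',2',3',4), & G_6=(0',1',-4',-3',-2'),\\
G_3=(0,1',-4',3',4),\qquad & G_7=(0',0',0',0',0').
\end{array}
\]
Thus $G_0=b$ and $G_7=b'$. We find homeomorphisms $g^j$ with $G_{j+1}g^j=G_j$.

For even $j$, the maps $G_j$ and $G_{j+1}$ differ only on an arc, or on the whole circle, where the entries of both rows are all unprimed ($j=0,4$) or all primed ($j=2,6$). Their difference is a real function $\beta(t)$ of $t$ alone, with $|\beta|\le6\kappa$. Put $g^j(z,t)=(\xi_{\beta(t)}z,t)$ in the first case and $g^j(z,t)=(\xi'_{\beta(t)}z,t)$ in the second.

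For $j=1,3,5$ the maps differ only on the arcs $[t_0,t_4]$, $[t_2,t_4]$ and $[t_2,t_1]$ respectively, the last one passing through $t_3,t_4,t_0$. The two rows agree at the ends of the arc and increase along it. Since $\kappa>|\phi|$, both functions $\gamma(z,\cdot)$ are strictly increasing there. So they differ by a unique reparametrization $r_z$ of the arc, continuous in $z$. Put $g^j(z,t)=(z,r_z(t))$.

Each $g^j$ is isotopic to the identity, by scaling $\beta$ or by interpolating linearly between $r_z$ and the identity. The composition $g_1=g^6\cdots g^0$ satisfies $b'g_1=b$. Functions on $Y$ preserved by $\theta$ are preserved by both flows, hence by the isotopy.
\end{proof}

The second step of the next proof is related to Kirby's use of coverings of tori \cite{kirby}.

\begin{pro}\label{P:cut}
Let $O\subseteq\T^n$ be open, $C\subseteq O$ compact and $\e>0$. There is $\delta>0$ with the following property, for all finite $r$ simultaneously. Let $\theta\colon O\times\T^r\to\T^n\times\T^r$ be an adapted open embedding moving the $\T^n$-coordinate by less than $\delta$. Then for some $m$ there is an isotopy $h_\lambda$ of $\T^n\times\T^{r+m}$ such that:
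\begin{itemize}
\item[(1)] $h_\lambda$ has compact support over $O$ and moves the $\T^n$-coordinate by less than $\e$.
\item[(2)] $h_1=\theta\times\id$ over $C$.
\item[(3)] $h_1$ has a lift which agrees over $C$ with a prescribed lift of $\theta\times\id$.
\end{itemize}
\end{pro}

\begin{proof}
Write $b=(b_1,\dots,b_n)$ for the $\T^n$-coordinate.

\emph{Step 1: making $\theta$ preserve $b$.} Let $C_1\subseteq O$ be a compact neighborhood of $C$. Fix a Lipschitz function $\rho\colon\T^n\to[0,1]$ with compact support in $O$, equal to $1$ near $C_1$. Repeat the construction of Lemma \ref{L:circle} for the coordinate $b_1$, with $\kappa=\delta$ and with three changes.

Replace the shear $(z,t)\mapsto(\xi_{\beta(t)}z,t)$ by the map adding $\rho(b)\beta(t)$ to $b_1$. This is a homeomorphism once $6\delta\operatorname{Lip}(\rho)<1$. Replace the shear along $\xi'$ by the conjugate of such a map by $\theta\times\id$, extended by the identity. This is possible because the image of $\theta$ contains $\operatorname{supp}\rho\times\T^r$ for small $\delta$, by Lemma \ref{L:cover}. Replace $r_z(t)$ by $(1-\rho(b))t+\rho(b)r_z(t)$.

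We get an isotopy $g_\lambda$ with compact support over $O$ which moves $b$ by less than $56\delta$. If $\rho=1$ on the $60\delta$-neighborhood of $C_1$, the changes do not affect points over $C_1$. Hence $(\theta\times\id)g_1$ preserves $b_1$ over $C_1$.

Restrict this embedding to the part over $\Int C_1$ and treat $b_2$ in the same way, using a smaller neighborhood $C_2$ of $C$ and another circle. The coordinate $b_1$ is preserved in the process. After $n$ steps we have an isotopy of $\T^n\times\T^{s}$, $s=r+n$, again denoted by $g_\lambda$. It has compact support over $O$ and moves $b$ by less than $60^n\delta$. The adapted embedding $\theta'=(\theta\times\id)g_1$ preserves $b$ over a fixed compact neighborhood $C_n$ of $C$. No choice has depended on $r$.

\emph{Step 2: the fiber maps.} For $b\in C_n$ write $\theta'(b,x)=(b,\theta'_b(x))$ with $\theta_b'(x)=x+\phi_b(x)$. Each $\theta'_b$ is an injective self-map of $\T^s$, hence a homeomorphism. For a positive integer $k$, the family $\theta'_b\times\id$ of homeomorphisms of $\T^s\times\T^s$ can be deformed, by scaling the last term, to
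\[
\Theta_b(x,y)=\bigl(x+\phi_b(x),\;y+\phi_b(x)/k\bigr).
\]
Conjugation by the automorphism $(x,y)\mapsto(x-ky,y)$ turns $\Theta_b$ into
\[
(x,y)\mapsto\bigl(x,\;y+\phi_b(x+ky)/k\bigr).
\]
For large $k$ these maps are uniformly close to the identity. By (P2) there are therefore isotopies $\Theta_{b,\lambda}$, continuous in $b\in C_n$, ending at $\theta'_b\times\id$.

Let $\rho'\colon\T^n\to[0,1]$ have support in $\Int C_n$ and equal $1$ on a fixed neighborhood of $C$. Let $h'_\lambda$ act on the fiber over $b$ by $\Theta_{b,\lambda\rho'(b)}$. Then $h_\lambda=h'_\lambda(g_\lambda\times\id)^{-1}$ satisfies (1) and (2) when $\delta$ is small.

Over $C$, a lift of $h_1$ exceeds the prescribed one by a function $\mu(b)$ with values in $\Z^{r+m}$. Extend $\mu$ to an $\R^{r+m}$-valued function with compact support in $O$. Precomposing $h_\lambda$ with the fiberwise translation by $-\lambda\mu(b)$ gives (3).
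\end{proof}

\section{Approximation independent of the dimension}\label{S:approx}

In the next two lemmas $0<a'<a$, $M$ is a PL manifold of dimension $d\ge10$, and $f=(p,v)\colon M\to\R^n\times\T^r$ is a $\delta$-equivalence over $J(a)$ with inverse $g$. We write $p=(b,c)$, where $c$ is the last coordinate. Controlled engulfing usually loses control at each of about $d$ stages. Up to the middle dimension two stages are enough, if one pushes along embedded tracks.

\begin{lem}\label{L:engulf}
Let $10\delta<a-a'$. Let $Q\subseteq M$ be a compact polyhedron over $J(a')$ with $\dim Q\le d/2$ and $c\le\beta$ on $Q$. Let $\alpha\le\beta$ and $|\alpha|<a'$. There is an isotopy of $M$, supported in $\{\alpha-10\delta\le c\le\beta+10\delta\}$ and moving $b$ by less than $20\delta$, which carries $\{c<\alpha+10\delta\}$ onto a set containing $Q$. The same holds with the direction of $c$ reversed.
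\end{lem}

\begin{proof}
Join each $x\in Q$ to $gf(x)$ by the given homotopy. Continue along $g(b(x),c',v(x))$, as $c'$ runs from $c(x)$ to $\min(\alpha,c(x))$. Denote this path by $H(x,s)$, $0\le s\le1$. Choose a PL function $\chi\colon Q\to[0,1]$ equal to $0$ where $c\le\alpha$ and to $1$ where $c\ge\alpha+\delta$. Restrict $H$ to
\[
\Gamma=\{(x,s):x\in Q,\ 0\le s\le\chi(x)\}.
\]
We write $\Gamma|A$ for the part of $\Gamma$ over $A\subseteq Q$, and call the graph of $\chi$ the \emph{top}. Replace $H$, relative to $Q\times0$, by a PL map whose composition with $p$ has changed by less than $\delta$. Then the top is mapped into $\{c<\alpha+3\delta\}$. If $\chi(x)>0$, the arc $H(\Gamma|x)$ projects into the $2\delta$-neighborhood of the segment $\{b(x)\}\times[\alpha,c(x)]$. We call $(\Gamma,H)$ a \emph{cylinder on $Q$ at level $\alpha$}.

\emph{Claim. Let $Q_0\supseteq\chi^{-1}(0)$ be a subpolyhedron of $Q$ such that $H$ is injective on $\Gamma|(Q\setminus Q_0)$. Let $Y$ be a compact polyhedron containing the images of the top and of $\Gamma|Q_0$, and such that $H^{-1}(Y)$ meets $\Gamma|(Q\setminus Q_0)$ only in the top. Then every open $U\supseteq Y$ is carried onto a set containing $Y\cup H(\Gamma)$ by an isotopy, each nonconstant track of which stays within $\delta$ (measured by $p$) of a single arc $H(\Gamma|x)$ with $x\notin Q_0$.}

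The projection $A\subseteq Q$ of $\Gamma\setminus H^{-1}(U)$ is compact and misses $Q_0$. Triangulate $Q$ finely, with $\chi$ affine on simplices, and call a simplex \emph{bad} if it meets $A$. We may assume that bad simplices miss $Q_0$. By injectivity, the balls $H(\Gamma|\sigma)$ for bad $\sigma$ have thin neighborhoods $O_\sigma$ such that $O_\sigma$ and $O_{\sigma'}$ meet only if $\sigma$ and $\sigma'$ do.

We engulf these balls in rounds, by increasing dimension. In round $j$ the current open set contains $Y$ and the images of the cylinders over all simplices that are not bad or have dimension less than $j$. So it also contains $H(\Gamma|\overline{\sigma\setminus\sigma^\circ})$ for every bad $j$-simplex $\sigma$, where $\sigma^\circ$ is a slightly smaller concentric simplex (for $j=0$, $\sigma^\circ=\sigma$). The balls $H(\Gamma|\sigma^\circ)$ are disjoint, and each meets the polyhedron just described in its top and sides. Apply (P5) to them, with disjoint supports contained in the sets $O_\sigma$.

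A point is moved at most once in each round, and consecutive simplices responsible for moving it intersect. Their union thus has diameter at most $(d+1)$ times the mesh. The mesh and the sets $O_\sigma$ may be chosen in terms of $d$ and $H$, so the Claim follows.

Now choose $(\Gamma,H)$ by (P4) so that its singular set has dimension at most $2(d/2+1)-d=2$. Let $Q_1\subseteq Q$ be the projection of the singular set. Put $Q'=H(\Gamma|Q_1)$, and let $Y$ be the image of the top. Then $\dim Q'\le3$, $\dim Y\le d/2$ and $Y\subseteq\{c<\alpha+3\delta\}$.

Take a cylinder $(\Gamma',H')$ on $Q'$ at level $\alpha+3\delta$. Its height function $\chi'$ vanishes on $Q'\cap Y$, and $\dim\Gamma'\le4$. Apply (P4) to the union of $\Gamma'$ and $Y$ glued along $Q'\cap Y$. Since $4+d/2<d$, we may assume that $H'$ is injective and that its arcs over $\{\chi'>0\}$ miss $Y$.

The set $U=\{c<\alpha+10\delta\}$ contains $Y$ and the image of the top of $\Gamma'$. The Claim for $\Gamma'$, applied to the union of these two sets, carries $U$ onto a set containing $Y\cup Q'$. The Claim for $\Gamma$, with $Q_0=Q_1\cup\chi^{-1}(0)$ and with $Y\cup Q'$ in the role of $Y$, carries this set onto one containing $H(\Gamma)\supseteq Q$. Each of the two isotopies has its tracks within $3\delta$ of vertical segments, which gives the estimates.
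\end{proof}

\begin{lem}\label{L:push}
Let $0<10\ell<a-a'$ and $\eta>0$. If $\delta$ is small in terms of $a,a',\ell,\eta$ alone, there is an isotopy $\zeta_\lambda$ of $M$ such that:
\begin{itemize}
\item[(1)] $\zeta_\lambda$ moves $b$ by less than $\eta$.
\item[(2)] If $|b(x)|\le a'$, then $c$ varies by at most $5\ell$ along the track of $x$.
\item[(3)] If $|p(x)|\le a'$, then $c(\zeta_1x)>c(x)+\ell$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\delta<\ell/100$. For each integer $j$ with $|j\ell|\le a'+\ell$ we construct an isotopy which is supported in the slab $(j-1)\ell<c<(j+3)\ell$ and moves $b$ by less than $50\delta$, and whose end $P_j$ satisfies
\begin{equation}\label{E:push}
c(x)\ge j\ell,\quad |b(x)|\le a'+\ell\quad\Longrightarrow\quad c(P_jx)>(j+2)\ell .
\end{equation}
We use Stallings' method \cite{stallings} and take $j=0$; the other cases differ by a shift of levels.

Triangulate $M$ so that the simplices have $p$-images of diameter less than $\delta$. Let $L$ be the complex generated by the simplices meeting
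\[
\{|b|\le a'+3\ell,\ -\ell/2\le c\le5\ell/2\}.
\]
Its $\lfloor d/2\rfloor$-skeleton $K$ and the dual skeleton $K^*$ both have dimension at most $d/2$. Put $U=\{c<0\}$ and $V=\{c>2\ell\}$. Lemma \ref{L:engulf}, with $(a+a')/2$ for $a'$, gives ends of isotopies $h$ and $k$ with $h(U)\supseteq K$ and $k(V)\supseteq K^*$. They are supported in the slab, $h$ fixes $\{c<-20\delta\}$, and $k$ fixes $\{c>2\ell+20\delta\}$. By (P6) there is $\sigma$ with $\sigma h(U)\cup k(V)\supseteq L$. Put $P_0=k^{-1}\sigma h$.

Let $|b(y)|\le a'+2\ell$ and $c(y)\le2\ell$, and put $z=k(y)$. Then $z\notin k(V)$. If $c(z)\ge-\ell/2$, then $z\in L$, so $z\in\sigma h(U)$. Otherwise $\sigma^{-1}z$ lies in $U$ and is fixed by $h$, so again $z\in\sigma h(U)$. Hence $y\in P_0(U)$, and \eqref{E:push} follows.

Let $\zeta_\lambda$ run through these isotopies in order of decreasing $j$. Their number is bounded in terms of $a$ and $\ell$, so for small $\delta$ they move $b$ by less than $\min(\eta,\ell)$. Let $|b(x)|\le a'$, and let $j$ be the largest of our indices with $j\ell\le c(x)$. Of the earlier isotopies only that of $P_{j+1}$ can move $x$, and it keeps $c\ge j\ell$. Then $P_j$ takes the point above $(j+2)\ell$, where all later isotopies fix it. If there is no such $j$, only the last isotopy can move $x$. This proves (2) and (3).
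\end{proof}

Given $f=(p,v)\colon M\to B\times\T^r$, an \emph{$\e$-approximation} of $f$ is an open embedding of an open subset of $M\times\T^m$ into $B\times\T^{r+m}$, for some $m$, whose first component is $\e$-close to $p$ and whose second component is homotopic to $v\times\id$.

\begin{lem}\label{L:cube}
For $n\ge0$, $0<a'<a$ and $\e>0$ there is $\delta>0$ such that, for every $r$ and every PL manifold $M$, each $\delta$-equivalence $f\colon M\to\R^n\times\T^r$ over $J(a)$ has an $\e$-approximation defined over $J(a')$.
\end{lem}

\begin{proof}
We use induction on $n$. Multiplying by $\T^{10}$, we may assume $\dim M\ge10$. For $n=0$ the assertion is (P1).

Let $n\ge1$. Fix $a'<a_3<a_2<a_1<a$, and fix $\ell$ such that $20\ell$ is less than $\e$, than $a'$, and than all gaps in this chain. We write $o(1)$ for quantities that tend to $0$ with $\delta$, uniformly in $M$ and $r$. Take $\zeta_\lambda$ from Lemma \ref{L:push}, with $a_1$ for $a'$ and $\eta=o(1)$.

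Let $E=M\times[0,1]/(x,1)\sim(\zeta_1x,0)$ be the mapping torus. Identify it with $M\times\T$ by $[x,s]\mapsto(\zeta_sx,s)$. In this way $b$, $c$ and $V=v\times\id$ become maps on $E$. Define
\[
F[x,s]=(1-s)\,c(x)+s\,c(\zeta_1x).
\]
Where $|b|<a_2+\ell$ we have $|F-c|\le5\ell$. If also $|F|\le a_2$, then $F$ increases at a rate greater than $\ell$ along the suspension flow of $E$. So the flow crosses the range $|F|\le a_2$ in time at most $2a/\ell$, and during this time $b$ changes by $o(1)$.

Put $N=\{F=0,\ |b|<a_2\}$. Locally $N$ is a graph over $M$, so it is a manifold. Following the flow from a point of $N$ until $F$ reaches a given value defines an open embedding of $N\times(-a_2,a_2)$ into $E$. Its image $E'$ contains $\{|F|<a_2,\ |b|<a_2-\ell\}$. The retraction $\pi\colon E'\to N$ along the flow is homotopic to the identity by a homotopy changing $b$ by $o(1)$. Since $E'$ is open in $M\times\T$, (P3) shows that $N$ has a PL structure.

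We claim that $f_1=(b,V)\colon N\to\R^{n-1}\times\T^{r+1}$ is an $o(1)$-equivalence over $J(a_3)$. Preimages of compact sets are closed in $E$ and have $|c|\le5\ell$, so they are compact. Put
\[
g_1(y,w)=\pi\bigl((g\times\id)(y,0,w)\bigr).
\]
Deforming $\pi$ to the identity and using $fg\simeq\id$ gives $f_1g_1\simeq\id$. For $z\in N$, move the middle entry of $(g\times\id)(b(z),0,V(z))$ linearly to $c(z)$, and then use $gf\simeq\id$. This path ends at $z$ and has $|F|<12\ell$, so it stays in $E'$. Applying $\pi$ gives $g_1f_1\simeq\id$. Both homotopies change $b$ by $o(1)$.

By induction, for small $\delta$ the map $f_1$ has an $\e/2$-approximation $\psi_1$ over $J(a'+\ell)$. Up to the order of the coordinates,
\[
(z,t)\mapsto\bigl(\psi_1(\pi(z),t),\,F(z)\bigr),\qquad z\in M\times\T,\ t\in\T^m,
\]
is an $\e$-approximation of $f$ over $J(a')$.
\end{proof}

\begin{pro}\label{P:approx}
Let $B$ be a manifold, $O\subseteq B$ open, $C\subseteq O$ compact, $\mathcal U$ a family of open sets covering $C$, and $\e>0$. There is $\delta>0$ with the following property, for all $r$ and all manifolds $M$. If $f=(p,v)\colon M\to B\times\T^r$ is a $\delta$-equivalence over $O$ and $p^{-1}(U)$ has a PL structure for every $U\in\mathcal U$, then $f$ has an $\e$-approximation defined over a neighborhood of $C$.
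\end{pro}

\begin{proof}
Call a compact set \emph{good} if the assertion holds for it with a neighborhood that depends on neither $\e$ nor $f$. By Lemma \ref{L:cube}, $C$ is a finite union of good sets, each lying in a coordinate cube. It suffices to show that $C_1\cup C_2$ is good if $C_1$ and $C_2$ are good and $C_2$ lies in a coordinate cube. We regard this cube as an open subset of $\T^n$.

Let $O_i\subseteq O$ be the neighborhoods of $C_i$, with $O_2$ inside the cube. Choose compact neighborhoods $D_i\subseteq O_i$ of $C_i$. Choose an open set $G$ with compact closure in $O_1\cap O_2$, and a compact neighborhood $D\subseteq G$ of $D_1\cap D_2$.

Let $\psi_i$ be $\eta$-approximations over $O_i$, with the same $m$, and write their second components as $(v\times\id)+\phi_i$. For small $\eta$ and $\delta$, Lemma \ref{L:cover} shows that $\theta=\psi_1\psi_2^{-1}$ is defined on $G\times\T^{r+m}$. It moves the base coordinate by less than $2\eta$ and has the lift $(\phi_1-\phi_2)\psi_2^{-1}$.

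Apply Proposition \ref{P:cut} to $\theta$ and $D\subseteq G$, and multiply the $\psi_i$ by the identity of the new torus factor. We get $h_1$ such that $h_1\psi_2=\psi_1$ over $D_1\cap D_2$, and the lifts agree there as well. So $\psi_1$ over $D_1$ and $h_1\psi_2$ over $D_2$ define one map $\psi$. Its second component is homotopic to $v\times\id$, and its first component is as close to $p$ as we wish.

Fix a neighborhood $O'$ of $C_1\cup C_2$ with closure in $\Int D_1\cup\Int D_2$. Over $O'$ the map $\psi$ is open. Two points with the same image have close $p$-images, so for small errors they lie over the same $D_i$ and coincide. Thus $\psi$ is the required approximation. All the constants were chosen independently of $M$ and $r$.
\end{proof}

\section{Characterization of tori}\label{S:main}

We begin with countable powers. Write $\T^\omega=\T^j\times\T^{>j}$.

\begin{lem}\label{L:finite}
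Let $W$ and $M$ be manifolds, $\theta\colon W\times\T^\omega\to M\times\T^\omega$ an adapted open embedding, and $C\subseteq W$ compact. Then $\theta$ can be approximated uniformly on $C\times\T^\omega$ by finite adapted open embeddings, each defined over a neighborhood of $C$.
\end{lem}

\begin{proof}
Put $B=M\times\T^j$. It suffices to approximate the $B$-component of $\theta$, for all large $j$. When $j$ is large, there are a compact set $C'$ and a relatively compact open set $O\supseteq C'$ in $B$ such that
\[
\theta(C\times\T^\omega)\subseteq\Int C'\times\T^{>j},\qquad \overline O\times\T^{>j}\subseteq\theta(W\times\T^\omega).
\]
By uniform continuity of $\theta^{-1}$ on compact sets, we may also assume that $C'$ is covered by open sets $U\subseteq O$ for which $\theta^{-1}(U\times\T^{>j})$ lies over a coordinate chart of $W$.

For $l>j$ let $\pi_l$ denote the projection omitting $\T^{>l}$. Define
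\[
f=(p,v)\colon W\times\T^l\to B\times\T^{l-j},\qquad f(z)=\pi_l\theta(z,0),
\]
and put $g(y)=\pi_l\theta^{-1}(y,0)$ for $y$ over $O$. Compact subsets of $O$ have compact preimages under $p$. Each $p^{-1}(U)$ is open in the product of a chart and $\T^l$, so it has a PL structure.

Write $\theta^{-1}(y,0)=(g(y),x(y))$. Since $\theta^{-1}$ is adapted, there is a homotopy $x_s$ from $0$ to $x$. Then $\pi_l\theta(g(y),x_s(y))$ joins $fg(y)$ to $y$. Likewise, writing $\theta(z,0)=(f(z),x'(z))$, the homotopy $\pi_l\theta^{-1}(f(z),x'_s(z))$ joins $gf(z)$ to $z$. Changing the coordinates beyond $l$ has an effect on the $B$-component of $\theta$ which tends to $0$ as $l\to\infty$, uniformly on compact sets. Hence, for any $\delta$, the map $f$ is a $\delta$-equivalence over $O$ once $l$ is large.

The $\delta$ of Proposition \ref{P:approx} does not depend on $l$. So for large $l$ the map $f$ has an $\e$-approximation $\psi$ over a neighborhood of $C'$, whose domain contains $C\times\T^{l+m}$. The embedding $\psi\times\id_{\T^{>l+m}}$ is as required. It is adapted because its first $j$ circle coordinates are close to those of $f$, and the others are homotopic to those of $f\times\id$.
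\end{proof}

Uncountable powers need two more lemmas.

\begin{lem}\label{L:stable}
Let $Y$ be compact and $\beta$ an adapted homeomorphism of $Y\times\T^\omega$ preserving $Y$. Then the homeomorphism $\beta\times\id$ of $Y\times\T^\omega\times\T^\omega$ is isotopic to the identity through homeomorphisms preserving $Y$.
\end{lem}

\begin{proof}
Enumerate all the circle coordinates as $x_1,x_2,\dots$, and put $\beta_0=\beta\times\id$. Suppose that $\beta_j$ is adapted, preserves $Y$ and $x_1,\dots,x_j$, and splits off the identity on all but finitely many circles of the last factor. Apply Lemma \ref{L:circle} to the coordinate $x_{j+1}$, taking as the new circle one of these unused circles other than $x_1,\dots,x_{j+1}$. This joins $\beta_j$ to a map $\beta_{j+1}$ of the same kind, through homeomorphisms preserving $Y$ and $x_1,\dots,x_j$. The concatenation of these paths converges to the identity.
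\end{proof}

The next argument uses admissible sets of coordinates, as in \cite{shch} and \cite{chi}. Let $\theta$ be a homeomorphism of $Y\times\T^S$ preserving $Y$. Call $A\subseteq S$ \emph{admissible} if the $\T^A$-components of $\theta$ and $\theta^{-1}$ depend only on $Y$ and on the coordinates in $A$. Unions of admissible sets are admissible. For compact $Y$, each function on $Y\times\T^S$ involves only countably many circles, by the Stone--Weierstrass theorem. So every countable set lies in a countable admissible set.

\begin{lem}\label{L:unc}
Let $Y$ be compact and $S$ uncountable. Every adapted homeomorphism $\theta$ of $Y\times\T^S$ preserving $Y$ is isotopic to the identity through homeomorphisms preserving $Y$.
\end{lem}

\begin{proof}
By transfinite induction, partition $S$ into countably infinite blocks $S_\alpha$, $\alpha<|S|$, such that all the sets $A_\alpha=\bigcup_{\gamma<\alpha}S_\gamma$ are admissible. Then $\theta$ is \emph{triangular}: it acts on each block $\T^{S_\alpha}$ by a homeomorphism depending continuously on the point of $Y\times\T^{A_\alpha}$. Conversely, every system of such block maps defines a continuous bijection, again by transfinite induction, and hence a homeomorphism.

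Let $\theta_1$ have the block maps of $\theta$ for even $\alpha$ and the identity for odd $\alpha$. Then $\theta_2=\theta\theta_1^{-1}$ is triangular and has identity block maps for even $\alpha$. Both maps are adapted.

Group the blocks in pairs $S_\alpha\cup S_{\alpha+1}$ with $\alpha$ even. On such a pair $\theta_1$ acts by a map $\beta\times\id$ with parameters in $Y\times\T^{A_\alpha}$, and $\beta$ is adapted. Deform all these maps to the identity simultaneously, by Lemma \ref{L:stable}. At each time we have a triangular map for the coarser partition, so we obtain an isotopy between $\theta_1$ and the identity. For $\theta_2$ use the pairs with $\alpha$ odd, and leave the other blocks alone.
\end{proof}

We can now show that an adapted embedding becomes finite after a change of coordinates.

\begin{pro}\label{P:main}
Let $S$ be infinite, $W\subseteq\T^n$ open, $C\subseteq W$ compact, and $M$ a manifold. Let $\theta\colon W\times\T^S\to M\times\T^S$ be an adapted open embedding. Then $\theta=\Psi H$ over $C$, where $H$ is an adapted homeomorphism of $\T^n\times\T^S$ with compact support over $W$, and $\Psi$ is a finite adapted open embedding defined on a neighborhood of $H(C\times\T^S)$.
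\end{pro}

\begin{proof}
\emph{The case $S=\omega$.} Choose open sets $O_j$, $j\ge0$, with $\overline O_0\subseteq W$, $\overline O_{j+1}\subseteq O_j$ and $\bigcap O_j=C$. For $j\ge1$ let $\delta_j$ be given by Proposition \ref{P:cut} for the sets
\[
\overline O_{j+1}\times\T^j\subseteq O_j\times\T^j\subseteq\T^{n+j}
\]
and $\e=1/j$. By Lemma \ref{L:finite} there are finite adapted open embeddings $\Psi_j$, defined over $O_0$, which converge uniformly to $\theta$ as fast as we wish. By Lemma \ref{L:cover}, applied to $\theta^{-1}\Psi_j$, we can arrange that $\Psi_j^{-1}\Psi_{j+1}$ is defined over $O_j$ and moves the $\T^{n+j}$-coordinate by less than $\delta_j$.

This map is finite and adapted. So Proposition \ref{P:cut} gives an adapted homeomorphism $h_j$ with compact support over $O_j$, which equals $\Psi_j^{-1}\Psi_{j+1}$ over $\overline O_{j+1}$ and moves the $\T^{n+j}$-coordinate by less than $1/j$. Put $H_0=\id$ and $H_j=h_1\cdots h_j$. By induction,
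\[
\Psi_1H_{j-1}=\Psi_j\quad\text{over }\overline O_j .
\]

Let $i\ge j$. If $z$ is not over $O_j$, then $H_iz=H_{j-1}z$. If $z$ is over $O_j$, let $k\in[j,i]$ be the largest index such that $z$ is over $O_k$. Then $\Psi_1H_iz=\Psi_1H_kz=\Psi_kh_kz$. Now $\Psi_kh_k\to\theta$ uniformly over $\overline O_1$, and $\Psi_1$ embeds the compact set $\overline O_1\times\T^\omega$, which all $H_i$ preserve. Hence $H_i$ converges uniformly to an adapted surjection $H$, and $\Psi_1H=\theta$ over $C$.

In particular $H$ is injective over $C$. Suppose $z\ne z'$ and $z$ is not over $C$, say not over $O_j$. Then $H_{j-1}^{-1}Hz=z$, while $H_{j-1}^{-1}Hz'=\lim_i h_j\cdots h_iz'$. The supports of $h_j,h_{j+1},\dots$ lie in one compact set over $O_j$. So the limit is either $z'$ or a point over $O_j$, and it differs from $z$. Thus $H$ is a homeomorphism, and we take $\Psi=\Psi_1$.

\emph{The case of uncountable $S$.} The image of $\theta$ is open and $\sigma$-compact, so it is determined by countably many coordinates. Each component of $\theta$ or $\theta^{-1}$ also involves only countably many coordinates. Closing off as above, we find a countably infinite $A\subseteq S$ such that $\theta$ induces an adapted open embedding
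\[
\theta_A\colon W\times\T^A\to M\times\T^A
\]
and maps fibers homeomorphically onto fibers. Then $\theta'=(\theta_A\times\id)^{-1}\theta$ is an adapted homeomorphism preserving $W\times\T^A$.

Let $C_1\subseteq W$ be a compact neighborhood of $C$. Lemma \ref{L:unc}, with $Y=C_1\times\T^A$, gives an isotopy $\theta'_\lambda$ over $C_1$ ending at $\theta'$. Let $\rho\colon\T^n\to[0,1]$ equal $1$ on $C$ and have support in $\Int C_1$. Let $H'$ act over $w\in C_1$ by $\theta'_{\rho(w)}$, and by the identity elsewhere. The first case gives $\theta_A=\Psi_AH_A$ over $C$. Take $\Psi=\Psi_A\times\id$ and $H=(H_A\times\id)H'$.
\end{proof}

It remains to find adapted charts and to glue them. Call a homomorphism of Abelian groups \emph{Fredholm} if its kernel and cokernel are finitely generated. These are the isomorphisms modulo the Serre class of finitely generated groups. Hence, if three homomorphisms are composable and both composites of consecutive pairs are Fredholm, then all three are Fredholm. We call this the \emph{interleaving rule}.

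\begin{lem}\label{L:alg}
If $\alpha\colon\Z^{(\mu)}\to\Z^{(\tau)}$ is Fredholm and $\tau$ is infinite, then $\mu=\tau$, and there is a cofinite $S\subseteq\tau$ such that $\alpha$ embeds $\Z^{(S)}$ as a direct summand of finite corank.
\end{lem}

\begin{proof}
Comparing ranks gives $\mu=\tau$. Choose a finitely generated $P$ with $P+\operatorname{im}\alpha=\Z^{(\tau)}$, and a finite $F\subseteq\tau$ with $\alpha^{-1}(P)\subseteq\Z^F$. For $S=\tau\setminus F$, the map $\alpha$ is injective on $\Z^{(S)}$, and $\Z^{(\tau)}=(P+\alpha(\Z^F))\oplus\alpha(\Z^{(S)})$.
\end{proof}

Let $X$ be a compact connected $\T^\tau$-manifold, and let $\bar u\colon X\to K\times\T^\mu$ be a homotopy equivalence, where $K$ is a compact polyhedron. Denote by $u_S$ the $\T^S$-component of $\bar u$. A \emph{splitting} of an open set $U\subseteq X$ is a homeomorphism $(q,v)\colon U\to M\times\T^S$, where $M$ is a manifold, $S\subseteq\mu$ is cofinite and $v\simeq u_S|U$. We may always shrink $S$ by moving finitely many circles into $M$.

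\begin{lem}\label{L:charts}
We have $\mu=\tau$, and every point of $X$ has a neighborhood with a splitting whose manifold is an open subset of a finite-dimensional torus.
\end{lem}

\begin{proof}
By a \emph{box} we mean an open set homeomorphic to $D\times\T^\Lambda$, where $D$ is a contractible open subset of a polyhedron. Boxes form bases in $X$ and in $K\times\T^\mu$. Each point of a box has arbitrarily small box neighborhoods for which the restriction on $H^1$ is Fredholm: shrink $D$ and replace finitely many circles by arcs. By the interleaving rule, every inclusion of nonempty boxes induces a Fredholm map.

Say that a map $\varphi$ between these spaces is \emph{Fredholm at $x$} if $H^1(O')\to H^1(O)$ is Fredholm for boxes $O\ni x$ and $O'\supseteq\varphi(O)$. This does not depend on the boxes. It is invariant under homotopy, since one pair of boxes serves for all nearby values of the parameter.

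Let $s$ be a homotopy inverse of $\bar u$. Then $s\bar u$ is Fredholm at $x$, and $\bar us$ is Fredholm at $\bar u(x)$. By the interleaving rule, $\bar u$ is Fredholm at $x$. The map from $H^1(\T^\mu)$ to $H^1$ of any box in $K\times\T^\mu$ is also Fredholm. So for a small box $O=D\times\T^\Lambda$ about $x$, with $D$ an open cube and $|\Lambda|=\tau$, the induced map $\Z^{(\mu)}\to H^1(O)=\Z^{(\Lambda)}$ is Fredholm.

Lemma \ref{L:alg} and duality give an isomorphism $\T^\Lambda\cong\T^k\times\T^S$ for which the projection $O\to\T^S$ is homotopic to $u_S|O$. The manifold $D\times\T^k$ is an open subset of a torus.
\end{proof}

\begin{pro}\label{P:split}
The space $X$ itself has a splitting.
\end{pro}

\begin{proof}
Cover $X$ by finitely many compact sets, each contained in a neighborhood given by Lemma \ref{L:charts}. Order them so that each meets the union of its predecessors. By induction it is enough to treat the following situation. Two intersecting compact sets $K_1,K_2$ have neighborhoods $U,V$ with splittings
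\[
(q_1,v_1)\colon U\to M\times\T^S,\qquad(q_2,v_2)\colon V\to N\times\T^S,
\]
where $N$ is open in a torus. We must split a neighborhood of $K_1\cup K_2$.

Identify $V$ with $N\times\T^S$. After shrinking $S$, there are an open $W\subseteq N$ and a compact $C\subseteq W$ such that $W\times\T^S\subseteq U$ and $K_1\cap K_2\subseteq A:=\Int C\times\T^S$. The transition map $\theta\colon W\times\T^S\to M\times\T^S$ is adapted, since $v_1$ and $v_2$ are both homotopic to $u_S$. Take $H$ and $\Psi$ from Proposition \ref{P:main}, and compose the splitting of $V$ with $H$. After shrinking $S$ again, we have
\[
v_1=v_2\quad\text{and}\quad q_1=\psi q_2\qquad\text{on }A,
\]
where $\psi$ is an open embedding. In particular the two manifolds have the same dimension.

Each splitting defines an action of $\T^S$ by translations, and the orbits become uniformly small on compact sets as $S$ shrinks. So we can choose $S$ and compact neighborhoods $U'\subseteq U$ of $K_1$ and $V'\subseteq V$ of $K_2$, invariant under the respective actions, such that the $V$-orbit of every point of $U'\cap V'$ lies in $A$. The two actions then coincide on $U'\cap V'$.

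Write $v_i=u_S+\phi_i$ with $\R^S$-valued $\phi_i$. On $U'\cap V'$ the difference $\phi_1-\phi_2$ takes values in $\Z^S$, so it is constant on orbits. By Tietze's theorem it equals $\nu q_2$ there, for some map $\nu$ from the manifold of $V$ to $\R^S$. Replace $v_2$ by $v_2+\nu q_2$. This changes neither the action nor the values on $U'\cap V'$, and it makes the lifts agree.

On $Z=\Int U'\cup\Int V'$ we now have an action of $\T^S$ and an equivariant map $v\colon Z\to\T^S$ homotopic to $u_S$. Therefore $Z\cong v^{-1}(0)\times\T^S$. The Hausdorff space $v^{-1}(0)$ is the union of two open subsets which are manifolds, so it is a manifold.
\end{proof}

Theorem E(1) follows from Proposition \ref{P:split}, together with the fact that a closed manifold has the homotopy type of a compact polyhedron \cite{ks}.

\begin{proof}[Proof of Theorem D]
Clearly (a) implies (b).

$(b)\Rightarrow(c)$. Let $i$ be the inclusion of $X$ in a torus $G$ and $r$ a retraction. The map $ir$ is homotopic to a unique continuous endomorphism $e$ of $G$, and $e^2=e$. The character group of $e(G)$ is a direct summand of a free group, so $e(G)$ is a torus $\T^\mu$. The maps $ei$ and $r|e(G)$ are homotopy inverse to each other. Lemma \ref{L:charts} gives $\mu=\tau$.

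$(c)\Rightarrow(a)$. By Proposition \ref{P:split}, $X\cong M\times\T^\tau$ for a closed manifold $M$. Being a retract of $X$, the manifold $M$ is aspherical, and its fundamental group is a finitely generated subgroup of $\Z^\tau$. So $M$ is homotopy equivalent to some $\T^k$. By (P1), $M\times\T^5\cong\T^{k+5}$, and hence $X\cong\T^\tau$.

A self-homotopy equivalence of $\T^\tau$ is homotopic to the automorphism which induces the same map on $H^1$. It remains to show that an adapted homeomorphism $\theta$ of $\T^\tau$ is isotopic to the identity. For $\tau>\omega$ this is Lemma \ref{L:unc}.

For $\tau=\omega$, repeat the first case of the proof of Proposition \ref{P:main} with $W$ and $M$ single points. The $\Psi_j$ are then homeomorphisms. Proposition \ref{P:cut} joins the identity to $\Psi_j^{-1}\Psi_{j+1}$ by an isotopy $h_{j,\lambda}$ moving the first $j$ coordinates by less than $1/j$. The paths $\Psi_jh_{j,\lambda}$ converge uniformly to $\theta$, so their concatenation joins $\Psi_1$ to $\theta$. Finally, $\Psi_1$ is isotopic to the identity by Proposition \ref{P:cut} with $n=0$, where the smallness condition is vacuous.
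\end{proof}

\section{Products with tori}

The same approximation lemma classifies the products found in Theorem E(1).

\begin{proof}[Proof of Theorem E(2)]
Sufficiency is clear. Let $\theta\colon M\times\T^\tau\to N\times\T^\tau$ be a homeomorphism. The composite
\[
\Z^{(\tau)}\to H^1(N\times\T^\tau)\xrightarrow{\ \theta^*\ }H^1(M)\oplus\Z^{(\tau)}\to\Z^{(\tau)}
\]
is Fredholm. By Lemma \ref{L:alg} we may regard $\theta$ as a map $M'\times\T^S\to N'\times\T^S$, where $M'$ and $N'$ are products of $M$ and $N$ with finite-dimensional tori, whose second component is homotopic to $(y,x)\mapsto x+\nu(y)$ for some $\nu\colon M'\to\T^S$. Precomposing with $(y,x)\mapsto(y,x-\nu(y))$ makes $\theta$ adapted.

Passing to an induced map $\theta_A$, as in the proof of Proposition \ref{P:main}, we may assume $S=\omega$. Lemma \ref{L:finite} with $C=M'$ gives an open embedding $M'\times\T^l\to N'\times\T^l$. Both manifolds are closed and connected, so it is a homeomorphism.
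\end{proof}

\begin{cor}\label{C:pont}
There are closed simply connected manifolds $M$ and $N$ whose products with the Hilbert cube are homeomorphic, while $M\times\T^\tau$ and $N\times\T^\tau$ are homotopy equivalent but not homeomorphic for every infinite $\tau$.
\end{cor}

\begin{proof}
Let $M=S^4\times S^5$. Let $N$ be the sphere bundle over $S^4$ given by a nonzero element of the kernel of the $J$-homomorphism on $\pi_3(SO(6))=\Z$. These manifolds are simply connected and homotopy equivalent, so their products with the Hilbert cube are homeomorphic \cite{chapq}. The first rational Pontryagin class vanishes for $M\times\T^k$ and does not vanish for $N\times\T^l$. Apply Novikov's theorem on the topological invariance of these classes \cite{novikov} and Theorem E(2).
\end{proof}

The homotopy condition in Theorem E(1) cannot be omitted, in contrast with Theorem C.

\begin{cor}
For every infinite $\tau$ there is a compact connected $\T^\tau$-manifold which is not homotopy equivalent to any product $K\times\T^\tau$.
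\end{cor}

\begin{proof}
Let $X$ be the mapping torus of the automorphism $x\mapsto-x$ of $\T^\tau$. No nonzero character is invariant under this automorphism, so $H^1(X)=\Z$. On the other hand $H^1(K\times\T^\tau)$ has infinite rank.
\end{proof}

\end{document}
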